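\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Homeo}{\mathrm{Homeo}_+(\mathbb{R})}
\newcommand{\PL}{\mathrm{PL}_+[0,1]}

\begin{document}

\title{Invariable generation of groups acting on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is \emph{finitely invariably generated} if it has a finite generating set which still generates when its elements are replaced by arbitrary conjugates. We prove that a finitely generated group of increasing piecewise linear homeomorphisms of $[0,1]$ has this property as soon as one of its elements has no fixed point in $(0,1)$. More generally, this holds for groups of homeomorphisms with abelian germs at the endpoints. When the derived subgroup is simple we find the least size of an invariable generating set; for the Higman--Thompson group $F_n$ it is $n$. Conversely, every invariable generating set of $F_n$ contains an element with no fixed point in $(0,1)$. We determine which normal subgroups of $F_n$ are invariably generated, and which elements of Thompson's group $F$ belong to an invariable generating pair.
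\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. A subset $S$ \emph{invariably generates} $G$ if no proper subgroup of $G$ contains a conjugate of every element of $S$. The group is \emph{invariably generated} (IG) if it has such a subset, and \emph{finitely invariably generated} (FIG) if it has a finite one. We write $d_I(G)$ for the least size of an invariable generating set and $d(G)$ for the least size of a generating set. The terminology goes back to Dixon \cite{Dixon} and to Kantor, Lubotzky and Shalev \cite{KLS}. Wiegold \cite{W} had shown earlier that virtually solvable groups are IG and that non-abelian free groups are not. A finitely generated linear group is FIG exactly when it is virtually solvable \cite{KLS}. Neither property passes to subgroups of finite index \cite{GL,Min}.

Gelander, Golan and Juschenko \cite{GGJ} proved that Thompson's group $F$ is invariably generated by three elements, and that $T$ and $V$ are not IG. The second assertion was extended to many rearrangement groups by Perego and Tarocchi \cite{PT}; see also the recent preprint \cite{NPT}, whose full text was not available to us. Here we are concerned with the first assertion, which has been improved in two directions. Golan and M.~Sapir \cite{GS} showed that $d_I(F)=2$. Like \cite{GGJ}, they rely on Golan's solution of the generation problem in $F$ \cite{G1}; for the Higman--Thompson groups $F_n$, sufficient conditions for generation were recently found in \cite{GES}. In the other direction, Matsuda and Matsumoto \cite{MM} proved that the group $\PL$ of increasing piecewise linear homeomorphisms of $[0,1]$, and certain subgroups of it, are IG. Maruyama \cite{Mar} did the same for $F_n$, for the golden ratio Thompson group and for several piecewise projective groups. The criteria in \cite{MM,Mar} require transitivity properties and the freedom to cut elements at fixed points, and they do not give finite invariable generating sets.

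We show that a single element without fixed points is enough. For a group $G$ of homeomorphisms of an open interval, let $G_c$ be the normal subgroup of compactly supported elements, so that $G/G_c$ is the group of germs at the ends. We denote the derived subgroup by $G'$. Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a group of increasing homeomorphisms of an open interval. Assume that some element of $G$ has no fixed point.
\begin{enumerate}
\item[(1)] $G$ is IG if and only if $G/G_c$ is IG.
\item[(2)] If $G$ is finitely generated and $G/G_c$ is abelian, then $G$ is FIG.
\item[(3)] If, in addition to the assumptions of $(2)$, $G'$ is non-trivial and simple, then
$$d_I(G)=d(G)=\max\{2,d(G/G')\}.$$
\end{enumerate}
\end{theorem}

All the groups shown to be IG in \cite{MM,Mar} have solvable groups of germs and are covered by Part (1). The set constructed for Part (3) has a stronger property than invariable generation: one of its elements may be conjugated, while each of the others may be replaced by \emph{any} element of its coset modulo $G'$ (see Corollary \ref{forcing}). Since the germs of piecewise linear maps at $0$ and $1$ commute, we obtain:

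\begin{corollary}
Let $G\le\PL$ contain an element with no fixed point in $(0,1)$. Then $G$ is IG. If $G$ is finitely generated, then $G$ and all its subgroups of finite index are FIG.
\end{corollary}

For example, all finitely generated Bieri--Strebel and Stein groups of a compact interval \cite{BS,Stein} are FIG, and so is every finitely generated subgroup of $F$ which contains the standard generator $x_0$. Part (3) shows that $d_I=3$ for the golden ratio Thompson group, which has simple derived subgroup and abelianization $\Z^2\oplus\Z/2\Z$ \cite{BNR}. It also gives $d_I=3$ for the Lodha--Moore group \cite{LM}. Indeed, this group is generated by $t\mapsto t+1$ and two other maps which are translations near $\pm\infty$, and it has simple derived subgroup and abelianization $\Z^3$ \cite{BLR}.

For the groups $F_n$, $n\ge2$, we also prove a converse. If $g\in F_n$ has slope $n^a$ at $0$ and slope $n^b$ at $1$, put $\pi(g)=(a,b)$.

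\begin{theorem}\label{normal}
Let $F_n'\le G\le F_n$. Then every invariable generating set of $G$ contains an element with no fixed point in $(0,1)$, and the following are equivalent.
\begin{enumerate}
\item[(1)] $G$ is IG.
\item[(2)] $G$ is FIG.
\item[(3)] $\pi(G)$ contains a pair $(a,b)$ with $ab<0$.
\end{enumerate}
When they hold, $d_I(G)=\max\{2,d(G/F_n')\}$. In particular, $d_I(G)=n$ for $G=F_n$ and for every subgroup $G$ of finite index in $F_n$.
\end{theorem}

Thus the elements of $F$ with equal slopes at $0$ and $1$ form a group which is not IG, although it is of type $\mathrm{F}_\infty$ \cite{BGK}. In particular, the assumption on fixed points cannot be removed from any part of Theorem \ref{main}.

Golan \cite{G2} proved that $f\in F$ belongs to a generating pair of $F$ if and only if the coordinates of $\pi(f)$ are coprime (see also \cite{G3}). Our last result is the invariable counterpart of this theorem.

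\begin{theorem}\label{pairs}
Let $f\in F$ and $\pi(f)=(a,b)$. There is $g\in F$ such that $\{f,g\}$ invariably generates $F$ if and only if $\gcd(a,b)=1$ and $ab<0$.
\end{theorem}

The positive results start from an idea of \cite{GGJ} and \cite{MM}: conjugation cannot hide the way in which high powers of a fixed-point-free element carry one end of the interval to the other. In \cite{MM} this is used to recover a prescribed map of a fundamental domain. We store a whole generating set in one such element (Lemma \ref{encode}), and then glue the recovered pieces without any transitivity assumption (Lemma \ref{glue}).

\section{Groups of homeomorphisms of the line}

\subsection{Conventions}

We identify the open interval with $\R$ and denote by $\Homeo$ its group of increasing homeomorphisms. Functions are composed from right to left, and $g^k=k^{-1}gk$. A homeomorphism is \emph{supported in} a set if it fixes every point outside that set. Two elements of $G\le\Homeo$ have the same image in $G/G_c$ if and only if they agree outside a compact set. The supremum and the infimum of an orbit, when finite, are global fixed points.

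Let $\tau(t)=t+1$. Every fixed-point-free element of $\Homeo$ is conjugate to $\tau$ by a (possibly decreasing) homeomorphism of $\R$. Hence, in proving Theorem \ref{main}, we may assume that $\tau\in G$.

\subsection{Realizing maps by elements of a subgroup}\label{s:real}

Let $H\le\Homeo$. We say that $H$ \emph{realizes} a homeomorphism $g$ on a set $K$ if some element of $H$ agrees with $g$ on $K$. In that case $H$ realizes $g^{-1}$ on $g(K)$, and if it also realizes $k$ on $g(K)$, then it realizes $kg$ on $K$. So the homeomorphisms realized by $H$ on every compact set form a group $\overline H\ge H$. The following observation is also used in \cite{MM,Mar}.

\begin{lemma}\label{class}
Let $H\le G\le\Homeo$ and let $c\in G$ be supported in $K$. Assume that $H$ realizes every element of $G$ on $K$. If $H$ contains one conjugate of $c$ in $G$, then it contains all of them.
\end{lemma}

\begin{proof}
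If $h\in H$ agrees with $g\in G$ on $K$, then $gcg^{-1}=hch^{-1}$. Hence $H$ acts transitively, by conjugation, on the conjugacy class of $c$ in $G$.
\end{proof}

\subsection{Locally moving groups}\label{s:lm}

Following \cite{BMRT}, we call $D\le\Homeo$ \emph{locally moving} if for every bounded open interval $I$, the elements of $D$ supported in $I$ have no common fixed point in $I$. These elements can then move any point of $I$ arbitrarily close to either endpoint. Given $a<b$ in $I$, we can split $I$ at a point between $a$ and $b$ and apply this to both parts. Thus a single element supported in $I$ can take $a$ as close as we wish to $\inf I$ and $b$ as close as we wish to $\sup I$.

\begin{lemma}\label{coset}
Let $D$ be locally moving, and let $g\in\Homeo$ satisfy $g(t)>t$ whenever $|t|$ is large. Then $kg$ has no fixed point for some $k\in D$.
\end{lemma}

\begin{proof}
Choose $x<y$ such that $g(t)>t$ for $t\notin(x,y)$ and $g^2(x)<y$. Let $k\in D$ be supported in $(g(x),g(y))$, with $k(g^2(x))>y$. If $t\notin(x,y)$, then $kg(t)=g(t)>t$. If $x<t\le g(x)$, then $kg(t)>kg(x)=g(x)\ge t$. If $g(x)<t<y$, then $kg(t)>k(g^2(x))>y>t$.
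\end{proof}

\subsection{The groups $F_n$}\label{s:Fn}

The group $F_n$ consists of the elements of $\PL$ whose breakpoints lie in $\Z[\frac1n]$ and whose slopes are powers of $n$; thus $F=F_2$. We need two known facts.
\begin{enumerate}
\item[(F1)] $F_n'$ is an infinite simple group and $F_n/F_n'\cong\Z^n$. For $n=2$, the abelianization map is $\pi$ \cite[Section 4]{Brown}.
\item[(F2)] A group $G$ with $F_n'\le G\le F_n$ is finitely generated if neither coordinate of $\pi$ vanishes identically on $G$ \cite[Theorems B1 and 8.1]{BNS}.
\end{enumerate}

We identify $(0,1)$ with $\R$ by an increasing homeomorphism equal to $\log_n t$ near $0$ and to $-\log_n(1-t)$ near $1$. An element $g$ with $\pi(g)=(a,b)$ then becomes $t\mapsto t+a$ near $-\infty$ and $t\mapsto t-b$ near $+\infty$. In particular, if $g$ has no fixed point, then $ab<0$.

The group $F_n$ is locally moving. Indeed, every point of $(0,1)$ has arbitrarily small neighborhoods $(x,x+(n+1)\ell)$ with $x,\ell\in\Z[\frac1n]$. It is moved by the element supported there which has slope $n$ up to $x+\ell$ and slope $\frac1n$ afterwards. The group $F_n'$ is locally moving as well. Given $y\in I$, choose $g\in F_n$ supported in $I$ and an open interval $J$ with $y\in J\subseteq I$ and $g(J)\cap J=\emptyset$. If $k\in F_n$ is supported in $J$ and moves $y$, then $kgk^{-1}g^{-1}$ is supported in $I$ and moves $y$. Applying Lemma \ref{coset} to $g$ or $g^{-1}$, we get:
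\begin{enumerate}
\item[(F3)] Let $\pi(g)=(a,b)$. The coset $gF_n'$ contains a fixed-point-free element if and only if $ab<0$.
\end{enumerate}

\section{Invariable generation is determined by the germs}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Quotients of IG groups are IG. Conversely, assume that $G/G_c$ is IG and that $\tau\in G$, and let $H\le G$ meet every conjugacy class. Then $G=G_cH$. Replacing $H$ by a conjugate, we may assume that $\tau\in H$.

Let $c\in G_c$ and let $K=[-M,M]$ be any interval in which $c$ is supported. Take an integer $N>2M$ and put $u=\tau^Nc$. The intervals $K+jN$, $j\in\Z$, are pairwise disjoint, so
$$u^{2m}(t-mN)=c(t)+mN\qquad(t\in K,\ m\ge1).$$
There is $g\in G$ with $u^g\in H$, and since $G=G_cH$ we may take $g\in G_c$. For large $m$, the element $g$ fixes $K-mN$ and $K+mN$ pointwise. Then the element $\tau^{-mN}(u^g)^{2m}\tau^{-mN}$ of $H$ agrees with $c$ on $K$.

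As $M$ can be arbitrarily large, $c\in\overline H$. Hence $G=G_cH\le\overline H$. Now Lemma \ref{class} shows that $H$ contains every element of $G_c$, so $H=G$.
\end{proof}

\section{Finite invariable generation}

Throughout this section $G\le\Homeo$ contains $\tau$, and $G/G_c$ is abelian; that is, $G'\le G_c$. Every $g\in G$ then satisfies $g(t+1)=g(t)+1$ for large $|t|$. Consequently $g(t)-t$ is bounded, and there are unique homeomorphisms $g_-$ and $g_+$ which commute with $\tau$ and agree with $g$ near $-\infty$ and near $+\infty$, respectively.

\begin{definition}
A subgroup $H\le G$ is \emph{ample} if $HG_c=G$ and $H$ contains an element $u$ with $u(t)>t$ for all $t$. We say that $H$ realizes a homeomorphism $g$ on a compact set $K$ \emph{at infinity} if it realizes $\tau^ng\tau^{-n}$ on $K+n$ for all sufficiently large integers $n$.
\end{definition}

Whenever an ample subgroup $H$ is given, we fix such an element $u$, together with $h\in H$ and $R>0$ such that
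$$h(t)=t+1\quad\text{for }|t|\ge R.$$
The rules for products and inverses in Section \ref{s:real} also hold for realization at infinity. For $g\in G$, an ample subgroup contains an element which agrees with $g_+$ near $+\infty$, so it realizes $g_+$ at infinity on every compact set.

\begin{lemma}\label{transfer}
Let $H$ be ample and let $K$ be compact. If $H$ realizes every element of $G$ on $K$ at infinity, then it realizes every element of $G$ on $K$.
\end{lemma}

\begin{proof}
Let $g\in G$. Choose $m$ such that $u^m(K)$ and $u^mg(K)$ lie in $[R,\infty)$. For large $n$ there are $p,q\in H$ such that for all $t\in K$,
\begin{align*}
p(t+n)&=u^m(t)+n=h^nu^m(t),\\
q(t+n)&=u^mg(t)+n=h^nu^mg(t).
\end{align*}
Then $u^{-m}h^{-n}qp^{-1}h^nu^m$ agrees with $g$ on $K$.
\end{proof}

\begin{lemma}\label{encode}
Let $\Sigma\subseteq G$ be finite, let $s\in G$ and let $L$ be a positive integer. There is $c\in G'$ such that for all sufficiently large $N$, the element $u=\tau^Nsc$ has the following properties.
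\begin{enumerate}
\item[(1)] $u(t)>t$ for all $t$.
\item[(2)] If $u\in H\le G$ and $HG_c=G$, then $H$ realizes every $\sigma\in\Sigma$ at infinity on every compact interval of length at most $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ contains $s$ and the identity $e$. Choose an integer $A>0$ such that every $\sigma\in\Sigma$ agrees with $\sigma_-$ on $(-\infty,-A]$ and with $\sigma_+$ on $[A,\infty)$. Let $K=[-A-L,A+L]$ and $j=2A+L$. Then $\tau^{-j}\sigma\tau^j$ agrees with $\sigma_+$ on $K$. So the commutators $c_\sigma=\sigma\tau^{-j}\sigma^{-1}\tau^j$ satisfy $c_e=e$ and
\begin{equation}\label{eq:sigma}
\sigma=c_\sigma\sigma_+\quad\text{on }K.
\end{equation}
Let $P$ be a compact interval of length at least $L+1$ which contains all the intervals $\sigma_+(K)$ and in which all the $c_\sigma$ are supported. Choose integers $n_\sigma$ and $B$ such that the intervals $P+n_\sigma$, $\sigma\in\Sigma$, are pairwise disjoint and lie in $Q=[A,B]$. Put
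$$c=\prod_{\sigma\in\Sigma}\tau^{n_\sigma}c_\sigma\tau^{-n_\sigma}\in G'.$$
This element is supported in $Q$.

Let $N$ be so large that $u=\tau^Nsc$ satisfies $u(t)>t+A+B$ for all $t$. In particular, (1) holds. Note that $u$ agrees with $u_-=\tau^Ns_-$ on $(-\infty,-A]$, with $u_+=\tau^Ns_+$ on $[B,\infty)$, and with $u_+c$ on $Q$. Moreover, $u^{-1}(Q)\subseteq(-\infty,-A]$ and $u(Q)\subseteq[B,\infty)$. Therefore $u^{-m}=u_-^{-m}$ and $u^m=u_+^mc$ on $Q$ for all $m\ge1$. Since $u_\pm$ commute with $\tau$, for $t\in Q$ and integers $n\ge A+B$ we get
\begin{equation}\label{eq:powers}
u^{-m}(t-n)=u^{-m}(t)-n,\qquad u^m(c(t)+n)=u^m(t)+n.
\end{equation}

Let $H$ be as in (2). It is ample. Fix $m\ge1$ such that $u^{-m}(Q)\subseteq(-\infty,-R]$ and $u^m(Q)\subseteq[R,\infty)$, and let
$$p_n=u^{-m}h^nu^{2m}h^nu^{-m}\in H.$$
By \eqref{eq:powers}, for $t\in Q$ and $n\ge A+B$, the five factors of $p_n$ act as follows:
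$$t-n\ \mapsto\ u^{-m}(t)-n\ \mapsto\ u^{-m}(t)\ \mapsto\ u^m(t)\ \mapsto\ u^m(t)+n\ \mapsto\ c(t)+n.$$
Hence, for all large $n$, the elements $q_{\sigma,n}=h^{-n_\sigma}p_nh^{n_\sigma}$ of $H$ satisfy
\begin{equation}\label{eq:q}
q_{\sigma,n}(t-n)=c_\sigma(t)+n\qquad(t\in P).
\end{equation}
The elements $q_{\sigma,n}q_{e,n}^{-1}$ show that $H$ realizes $c_\sigma$ on $P$ at infinity.

Now let $\sigma\in\Sigma$ and let $I$ be a compact interval of length at most $L$. If $I\subseteq K$, then $H$ realizes $\sigma$ on $I$ at infinity by \eqref{eq:sigma}, since $\sigma_+(K)\subseteq P$. If $I\subseteq[A,\infty)$, the same holds because $\sigma=\sigma_+$ on $I$.

The remaining case is $I\subseteq(-\infty,-A]$. Since $\sigma_-$ commutes with $\tau^L$, the interval $\sigma(I)=\sigma_-(I)$ also has length at most $L$. So each of $I$ and $\sigma(I)$ lies in an integer translate of $P$. Conjugating $q_{e,n}$ by fixed powers of $h$ and using \eqref{eq:q}, we see that for large $n$ the group $H$ realizes $\tau^{2n}$ on $I-n$, and also on $\sigma(I)-n$. In addition, $H$ contains an element which agrees with $\sigma_-$ near $-\infty$. Thus, for large $n$, each of the maps
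$$t+n\ \mapsto\ t-n\ \mapsto\ \sigma(t)-n\ \mapsto\ \sigma(t)+n\qquad(t\in I)$$
is the restriction of an element of $H$, and so is their composition.
\end{proof}

The next lemma passes from intervals of bounded length to arbitrary ones. Its proof uses a monotone map commuting with the action, a familiar device in one-dimensional dynamics (compare the proof of Margulis' theorem in \cite{Ghys}).

\begin{lemma}\label{glue}
Let $H$ be ample and assume that $H_c$ has no global fixed point. If $H$ realizes a homeomorphism $g$ at infinity on every compact interval of length $3$, then it does so on every compact set.
\end{lemma}

\begin{proof}
For $x\in\R$, let $H_x$ be the group of elements of $H_c$ which fix $[x,\infty)$ pointwise, and let $\alpha(x)$ be the infimum of the set of global fixed points of $H_x$. Then $\alpha(x)\le x$, the function $\alpha$ is non-decreasing, and it commutes with every element of $H$.

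The values of $\alpha$ are finite. Indeed, by compactness there are finitely many elements of $H_c$ with no common fixed point in $[0,u(0)]$. They all lie in some $H_y$. Since $u^{-i}H_yu^i\le H_y$ for $i\ge0$, the group $H_y$ has no global fixed point in $(-\infty,u(0)]$. So $\alpha(y)$ is finite, and for any $x$ and large $i$ we have $\alpha(x)\ge\alpha(u^{-i}(y))=u^{-i}(\alpha(y))$.

We claim that
\begin{equation}\label{eq:alpha}
\alpha(x)\ge x-1\quad\text{for all }x\ge R+1.
\end{equation}
Suppose that this fails for some $x$. Then the $H$-invariant set $W=\bigcup_{y\in\R}(\alpha(y),y)$ contains $[x-1,x)$. Applying powers of $h$, we see that it contains $[x-1,\infty)$. Applying powers of $u$, we get $W=\R$. It follows that the non-increasing sequence $z_i=\alpha^i(0)$ tends to $-\infty$. For otherwise its limit $z$ would lie in some interval $(\alpha(y),y)$, and for large $i$ we would have $z_i\le y$ and hence $z_{i+1}\le\alpha(y)<z$. Since $H_c$ has no global fixed point, there is $k\in H_c$ with $k(0)\ge u(0)$. For large $i$ it fixes $z_i$, and so
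$$z_i=k(z_i)=\alpha^i(k(0))\ge\alpha^i(u(0))=u(z_i)>z_i.$$
This contradiction proves \eqref{eq:alpha}.

Now let $x\ge R+1$ and $a<x-2$. Assume that $h_1,h_2\in H$ agree with a homeomorphism $\varphi$ on $[a,x]$ and on $[x-2,x+1]$, respectively. Then $w=h_1^{-1}h_2$ fixes $[x-2,x]$ pointwise. The supremum of the orbit of $a$ under $H_x$ is a global fixed point of $H_x$, so by \eqref{eq:alpha} there is $v\in H_x$ with $v(a)>x-2$. Thus $v$ maps $[a,x]$ into $[x-2,x]$ and fixes $[x,\infty)$ pointwise. It follows that $v^{-1}wv$ is the identity on $[a,x]$ and agrees with $w$ on $[x,\infty)$. Hence $h_1v^{-1}wv$ agrees with $\varphi$ on $[a,x+1]$.

Finally, let $M\ge2$ be an integer. For all large $n$, the group $H$ realizes $\varphi=\tau^ng\tau^{-n}$ on each of the intervals $[n+i,n+i+3]$ with $i=-M,\dots,M-3$. If also $n-M\ge R$, repeated use of the preceding paragraph shows that $H$ realizes $\varphi$ on $[n-M,n+M]$.
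\end{proof}

\begin{proposition}\label{dense}
Assume that $G$ is finitely generated. Let $s\in G$ and let $K$ be compact. There is $c\in G'$ such that for all sufficiently large $N$, every subgroup $H\le G$ with $\tau^Nsc\in H$ and $HG_c=G$ realizes every element of $G$ on $K$. If $G'$ has no global fixed point, one can require in addition that every such $H$ is non-abelian and satisfies $G\le\overline H$.
\end{proposition}

\begin{proof}
Let $X$ be a finite generating set of $G$. We take $c$ from Lemma \ref{encode}, applied to $\Sigma=X\cup X^{-1}$, to $s$, and to an integer $L$ specified below. For large $N$, every $H$ as in the statement is ample, with $u=\tau^Nsc$.

Assume first that $G'$ fixes a point $y$. Then $g(y+i)=g(y)+i$ for all $g\in G$ and $i\in\Z$, because $(\tau^ig)^{-1}g\tau^i\in G'$. Enlarge $K$ to an interval $[y-M,y+M]$, where $M$ is a positive integer, and let $L=2M$. Every interval $g(K)$, $g\in G$, has length $L$. By Lemma \ref{encode} and induction on word length, $H$ realizes every element of $G$ on $K$ at infinity. Lemma \ref{transfer} completes the proof in this case.

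Now assume that $G'$ has no global fixed point. Then some $w\in G'$ satisfies $w(0)>1$. Write $w=\sigma_r\cdots\sigma_1$, where the word on the right belongs to the derived subgroup of the free group on $X$. Let $I$ be a compact interval of integer length $L\ge3$ which contains $0$ and all the points $\sigma_i\cdots\sigma_1(0)$. For large $n$ and each $x\in X$, Lemma \ref{encode} gives an element of $H$ which agrees with $\tau^nx\tau^{-n}$ on $I+n$. Substituting these elements in the word, we obtain $w_n\in H'$ with
$$w_n(n)=n+w(0)>n+1.$$
So $w_n$ has no fixed point in $[n,n+1]$. The set of global fixed points of $H'$ is therefore bounded from above. Being invariant under $u$, it is empty.

In particular, $H$ is non-abelian. Since $H'\le H_c$, Lemma \ref{glue} shows that $H$ realizes each element of $X$ at infinity on every compact set. The homeomorphisms with this property form a group, which thus contains $G$. By Lemma \ref{transfer}, $G\le\overline H$.
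\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $X$ be a finite generating set of $G$ and let $C$ be the set of commutators of pairs of elements of $X$. All elements of $C$ are supported in one compact set $K$. Let $u=\tau^Nc$ be an element given by Proposition \ref{dense} for this $K$ and $s=e$. We claim that $X\cup C\cup\{u\}$ invariably generates $G$.

Let $H$ contain a conjugate of each element of this set. Replacing $H$ by a conjugate, we may assume that $u\in H$. The conjugates of the elements of $X$ give $HG'=G$, hence $HG_c=G$. By Proposition \ref{dense} and Lemma \ref{class}, $H$ contains the normal closure of $C$, which is $G'$. Thus $H=G$.
\end{proof}

Call $u\in G$ \emph{forcing} if $G$ is the only subgroup of $G$ which contains $u$ and maps onto $G/G'$. Conjugates of forcing elements are forcing. So any set which contains a forcing element and generates $G$ modulo $G'$ invariably generates $G$.

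\begin{corollary}\label{forcing}
Let $G$ be as in Theorem \ref{main}(3). Let $f,s\in G$, where $f$ has no fixed point. Then for all sufficiently large $N$, the coset $f^NsG'$ contains a forcing element.
\end{corollary}

\begin{proof}
We may assume that $f=\tau$. Suppose that $G'$ fixes a point $y$. Being normal, it fixes $y+\Z$ pointwise. A non-trivial $k\in G'$ acts non-trivially on some interval $[y+i,y+i+1]$, while its conjugate by a large power of $\tau$ acts trivially there. The kernel of the action of $G'$ on this interval is then a proper non-trivial normal subgroup, which is impossible. So $G'$ has no global fixed point.

Let $u=\tau^Nsc$ be given by the last assertion of Proposition \ref{dense}, and assume that $u\in H$ and $HG'=G$. Then $G\le\overline H$, and there is a non-trivial element $k\in H'\le G'\le G_c$. By Lemma \ref{class}, $H$ contains the normal closure of $k$ in $G$, which is $G'$ by simplicity. Hence $H=G$.
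\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $d=\max\{2,d(G/G')\}$. As $G$ is non-abelian, $d\le d(G)\le d_I(G)$. Take an epimorphism $\phi\colon\Z^d\to G/G'$. Every vector of $\Z^d$ is a multiple of a primitive one, so there are a basis $e_1,\dots,e_d$ and an integer $k$ with $\phi(ke_1)=\tau G'$. Choose $s_i\in G$ with $s_iG'=\phi(e_i)$. By Corollary \ref{forcing}, there is a forcing element $u\in\tau^Ns_2G'$ for some $N$. The vectors $e_1,\,Nke_1+e_2,\,e_3,\dots,e_d$ form a basis of $\Z^d$. Hence the $d$ elements $s_1,u,s_3,\dots,s_d$ generate $G$ modulo $G'$, and so they invariably generate $G$.
\end{proof}

\section{Elements with fixed points do not invariably generate}

We will construct proper subgroups from maps of the line. The method is related to the ping-pong arguments used for $T$ and $V$ in \cite{GGJ} and for fast sets of homeomorphisms in \cite{fast}.

Let $\rho\colon\R\to\R$ be any map. Write $t\sim t'$ if $\rho^l(t)=\rho^m(t')$ for some $l,m\ge0$. This is an equivalence relation, and $t\sim\rho(t)$ for all $t$. For $G\le\Homeo$, consider the subgroup
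$$G_\rho=\{g\in G: g(t)\sim t\text{ for all }t\in\R\}.$$

\begin{lemma}\label{proper}
If $G$ is locally moving and $\rho$ is the identity on a non-empty open interval, then $G_\rho\ne G$.
\end{lemma}

\begin{proof}
Distinct points of the interval are inequivalent. So a non-trivial element of $G$ supported in it does not belong to $G_\rho$.
\end{proof}

\begin{proposition}\label{negative}
Let $G\le\Homeo$ be countable and locally moving. Assume that near each of $-\infty$ and $+\infty$, every element of $G$ agrees with a translation by an integer. Then some proper subgroup of $G$ contains a conjugate of every element of $G$ which has a fixed point.
\end{proposition}

\begin{proof}
Let $g_1,g_2,\dots$ be the elements of $G$ which have a fixed point. Choose pairwise disjoint non-empty open intervals
$$U_i\subseteq(-1,0),\qquad(a_i,b_i)\subseteq(0,\tfrac12),\qquad V_i\subseteq(1,2)\qquad(i\ge1).$$
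Let $M_i$ be a positive integer such that $g_i$ fixes a point $p_i\in(-M_i,M_i)$, and such that both $g_i$ and $g_i^{-1}$ are integer translations on each of $(-\infty,-M_i]$ and $[M_i,\infty)$. By Section \ref{s:lm}, there is $k_i\in G$, supported in the convex hull of $(U_i-M_i)\cup(V_i+M_i)$, such that
$$k_i(a_i)\in U_i-M_i\quad\text{and}\quad k_i(b_i)\in V_i+M_i.$$
Let $\gamma_i=k_i^{-1}g_ik_i$. It fixes the point $q_i=k_i^{-1}(p_i)$, which lies in $(a_i,b_i)$. Choose $\varepsilon_i,\delta_i\in\{\pm1\}$ with $\gamma_i^{\varepsilon_i}(a_i)\le a_i$ and $\gamma_i^{\delta_i}(b_i)\ge b_i$, and define
\[
\rho(t)=
\begin{cases}
t+1 & \text{if } t\le-1,\\
k_i^{-1}(t-M_i) & \text{if } t\in U_i,\\
\gamma_i^{\varepsilon_i}(t) & \text{if } t\in(a_i,q_i],\\
\gamma_i^{\delta_i}(t) & \text{if } t\in(q_i,b_i),\\
k_i^{-1}(t+M_i) & \text{if } t\in V_i,\\
t-1 & \text{if } t\ge2,\\
t & \text{otherwise.}
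\end{cases}
\]
This map is the identity on $(\frac12,1)$, so $G_\rho\neq G$ by Lemma \ref{proper}. It remains to show that $\gamma_i\in G_\rho$ for every $i$. Note that two points of $(-\infty,0]$ which differ by an integer are equivalent, and that the same is true in $[1,\infty)$.

First, $k_i(t)\sim t$ for every $t\le a_i$. Indeed, $k_i(t)\le k_i(a_i)$, so either $k_i(t)\le\inf(U_i-M_i)$ or $k_i(t)\in U_i-M_i$. In the first case $k_i(t)=t$. In the second,
$$k_i(t)\sim k_i(t)+M_i\sim\rho(k_i(t)+M_i)=t.$$
Next, let $t\le a_i$ and $t'=\gamma_i^{\varepsilon_i}(t)$. Then $t'\le a_i$ as well. The points $k_i(t)$ and $k_i(t')=g_i^{\varepsilon_i}(k_i(t))$ lie in $(-\infty,-M_i]$ and differ by an integer. Hence $t\sim k_i(t)\sim k_i(t')\sim t'$. For $t\in(a_i,q_i]$, we have $t\sim\gamma_i^{\varepsilon_i}(t)$ by the definition of $\rho$. Since $\gamma_i$ maps $(-\infty,q_i]$ onto itself, it follows that $\gamma_i(t)\sim t$ for all $t\le q_i$, whichever the sign $\varepsilon_i$. The same argument, with $b_i$, $V_i$ and $\delta_i$, applies to $t\ge q_i$.
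\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
By Section \ref{s:Fn}, Proposition \ref{negative} applies to $G$. This proves the first assertion, and with (F3) it shows that (1) implies (3). Clearly, (2) implies (1).

Assume (3). Then $G$ is finitely generated by (F2) and contains a fixed-point-free element by (F3). The group $G/G_c\cong\pi(G)$ is abelian. By (F1), the group $F_n'$ is perfect, so $G'=F_n'$ is simple. Theorem \ref{main}(3) now gives (2) and the formula for $d_I(G)$.

Finally, by (F1), a subgroup $G$ of finite index in $F_n$ contains $F_n'$ and satisfies $G/F_n'\cong\Z^n$. It contains a non-trivial power of a fixed-point-free element of $F_n$, so (3) holds and $d_I(G)=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Assume that $\gcd(a,b)=1$ and $ab<0$. By (F3), there is a fixed-point-free element $f_0\in fF'$. Choose $s\in F$ such that $\pi(f),\pi(s)$ is a basis of $\Z^2$. By Corollary \ref{forcing}, some coset $f_0^NsF'$ contains a forcing element $g$. Since $\pi(f),\pi(g)$ is again a basis, $\{f,g\}$ invariably generates $F$.

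Conversely, assume that $\{f,g\}$ invariably generates $F$, and let $\pi(g)=(c,d)$. Then $|ad-bc|=1$, so $\gcd(a,b)=1$. Suppose that $ab\ge0$. Then $f$ has a fixed point, so by Theorem \ref{normal} the element $g$ has none, and $cd<0$. If $ab>0$, then $ad$ and $bc$ are non-zero integers of opposite signs, which contradicts $|ad-bc|=1$. Hence $\pi(f)$ is $(0,\pm1)$ or $(\pm1,0)$.

We may replace $f$ or $g$ by its inverse, and conjugate both by the reflection of $[0,1]$, which normalizes $F$. So, in the coordinates of Section \ref{s:Fn}, we may assume that $f$ is the identity near $-\infty$ and agrees with $\tau$ near $+\infty$. Choose $A\ge1$ such that $f$ is the identity on $(-\infty,-A]$ and agrees with $\tau$ on $[A,\infty)$, and such that $g$ is an integer translation on $[A-1,\infty)$. Let $k\in F$ be supported in $(-A-1,A)$, with $k(-A)>A-\frac12$. Then $f_1=kfk^{-1}$ is the identity on $(-\infty,A-\frac12]$ and agrees with $\tau$ on $[A,\infty)$. Define
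\[
\rho(t)=
\begin{cases}
g(t) & \text{if } t\le A-1,\\
f_1(t) & \text{if } A-1<t\le A,\\
t-1 & \text{if } t>A.
\end{cases}
\]
Points of $(A-1,\infty)$ which differ by an integer are equivalent, and it follows that both $f_1$ and $g$ lie in $F_\rho$. But $\rho$ is the identity on $(A-1,A-\frac12)$, so $F_\rho\ne F$ by Lemma \ref{proper}. This contradiction shows that $ab<0$.
\end{proof}

\end{document}
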